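\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dB}{\overleftarrow{dB_r}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{Trace}

\title{A short proof of the existence of minimal solutions\\ for SPDEs with singular terminal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\textbf{Abstract.} Matoussi, Piozin and Popier constructed the minimal solution of a backward doubly stochastic differential equation, and of the associated stochastic PDE, with generator $-y|y|^q$ and a terminal value that may be infinite. We give a short proof of their result. The behaviour at the terminal time follows from It\^o's formula for two explicit convex functions. One argument covers all $q>0$, with no Malliavin calculus and no ellipticity. We also show that the solution of the stochastic PDE attains its terminal value almost surely, in the weak sense.

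\medskip
\textit{Keywords:} backward doubly stochastic differential equations, stochastic partial differential equations, singular terminal data, minimal solution.}

\section*{Introduction}

Pardoux and Peng \cite{PP} represented classical solutions of semilinear stochastic PDEs (SPDEs) by backward doubly stochastic differential equations (BDSDEs). Bally and Matoussi \cite{BM} did the same for weak solutions. Both works deal with Lipschitz coefficients and square integrable data. We consider the BDSDE
\begin{equation}\label{bdsde}
Y_t=\xi-\int_t^T Y_r|Y_r|^q\,dr+\int_t^T g(r,Y_r,Z_r)\,\dB-\int_t^T Z_r\,dW_r
\end{equation}
and the SPDE
\begin{equation}\label{spde}
u(t,x)=h(x)+\int_t^T\big(\cL u-u|u|^q\big)(r,x)\,dr+\int_t^T g\big(r,x,u(r,x),\sigma^*\nabla u(r,x)\big)\,\dB,
\end{equation}
where $q>0$, $\cL=\frac12\tr(\sigma\sigma^*D^2)+b\cdot\nabla$, and $\xi$ and $h$ take values in $[0,+\infty]$.

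For $g=0$, singular data for the PDE were studied by Baras and Pierre \cite{BP} and by Marcus and V\'eron \cite{MV}, and the backward equation was solved by Popier \cite{P06}. The doubly stochastic case is due to Matoussi, Piozin and Popier \cite{MPP}. Their main result, Theorem 4 of \cite{MPP}, says that \eqref{spde} has a minimal nonnegative weak solution, which is represented by \eqref{bdsde} and attains $h$ in a weak sense. It rests on their Theorems 2 and 3, which give a minimal supersolution of \eqref{bdsde} and its continuity at time $T$.

The proof in \cite{MPP} first develops a theory of monotone BDSDEs. The limit of $Y$ at $T$ is then obtained by weak compactness and a second approximation. To identify it, one computes $\E[\theta(X_t)Y_t]$, where $X$ is the underlying diffusion and $\theta$ is a cutoff, and must control the term $Z\cdot\sigma^*\nabla\theta$. For $q>2$ this is done by a weighted estimate on $Z$. For $q\le2$ it takes Malliavin calculus, ellipticity and bounds on the density of $X$. Later work on continuity for $g=0$ and more general generators also relies on a large exponent \cite{P16,MP} or on Malliavin calculus \cite{CDP}.

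Our aim is to prove these three theorems directly from the Lipschitz theory. The main point is to replace $\theta(X)Y$ by $\theta(X)F(Y)$, where $F$ grows linearly but is strictly convex. It\^o's formula then supplies a positive term $\theta F''|Z|^2$. Completing the square removes $Z$, at the cost of a power of $Y$ smaller than $1+q$, and the generator absorbs this power. A bounded convex function gives the existence of the limit in a few lines. The monotone theory (Theorem 1 of \cite{MPP}) is not needed, and we do not reprove it.

Several ingredients are borrowed. The approximation by $\xi\wedge n$, the use of a negative power of $Y$ and the concluding appeal to Fatou's lemma come from \cite{P06,MPP}. Powers of a cutoff as test functions go back to \cite{BP,MV}. Our $F'$ is a multiplier of the kind used for PDEs with $L^1$ data after Boccardo and Gallou\"et \cite{BG}. The comparison of weak solutions follows the regularization method of DiPerna and Lions \cite{DL}. We have not found Theorem \ref{thm2} below in the literature for all $q>0$ and degenerate $\sigma$, even when $g=0$.

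Section \ref{s1} contains the statements and the results we quote. Section \ref{s2} constructs the minimal solution of the BDSDE, Section \ref{s3} identifies its limit at $T$, and Section \ref{s4} treats the SPDE.

\section{Setting and main results}\label{s1}

Let $W$ and $B$ be independent Brownian motions in $\R^d$ and $\R^m$. Put $\cF_t=\cF^W_t\vee\cF^B_{t,T}$, where $\cF^B_{t,T}$ is generated by the increments of $B$ on $[t,T]$ and all $\sigma$-fields are completed. We write $(Y,Z)\in\cE^2(0,s)$ if $Y$ is continuous, $(Y_t,Z_t)$ is $\cF_t$-measurable, and $\E[\sup_{t\le s}|Y_t|^2+\int_0^s|Z_r|^2dr]<\infty$.

The terminal value $\xi$ is $\cF^W_T$-measurable with values in $[0,+\infty]$. The coefficient $g(t,y,z)\in\R^m$ is jointly measurable and $\cF_t$-measurable. As in \cite{MPP}, we assume that for some $K\ge0$ and $0<\eps<1$,
\begin{equation}\label{A}\tag{A}
|g(t,y,z)-g(t,y',z')|^2\le K|y-y'|^2+\eps|z-z'|^2,\qquad g(t,y,0)=0 .
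\end{equation}
In particular
\begin{equation}\label{coer}
|z|^2-|g(t,y,z)|^2\ge(1-\eps)|z|^2 .
\end{equation}

\begin{defin}
A pair $(Y,Z)$ with $Y\ge0$ is a \emph{supersolution} of \eqref{bdsde} if it belongs to $\cE^2(0,s)$ for every $s<T$, if
\begin{equation}\label{dyn}
Y_t=Y_s-\int_t^sY_r^{1+q}\,dr+\int_t^sg(r,Y_r,Z_r)\,\dB-\int_t^sZ_r\,dW_r,\qquad t\le s<T,
\end{equation}
and if $\liminf_{t\to T}Y_t\ge\xi$ a.s. It is a \emph{solution} if moreover $Y_t\to\xi$ a.s.
\end{defin}

\begin{thm}\label{thm1}
There is a supersolution $(Y,Z)$ such that every supersolution $(\widetilde Y,\widetilde Z)$ satisfies, a.s., $Y_t\le\widetilde Y_t$ for all $t<T$. Moreover $Y_t\le(q(T-t))^{-1/q}$, and $Y_{T-}=\lim_{t\to T}Y_t$ exists a.s. in $[0,+\infty]$.
\end{thm}

Next let $X$ solve $dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t$ with $X_0\in\R^d$, where $b$ and $\sigma$ are Lipschitz and of linear growth in $x$, uniformly in $t$. Let $h:\R^d\to[0,+\infty]$ be a Borel function such that $\cS=\{h=+\infty\}$ is closed, and put $\cR=\R^d\setminus\cS$.

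\begin{thm}\label{thm2}
Suppose that $\xi=h(X_T)$ and that $\E[\xi\mathbf 1_{\mathcal K}(X_T)]<\infty$ for every compact $\mathcal K\subset\cR$. Then, for every $q>0$, $Y_{T-}=\xi$ a.s.
\end{thm}

For the SPDE, $b\in C^2$ and $\sigma\in C^3$ depend only on $x$ and have bounded derivatives. The function $g(t,x,y,z)$ is deterministic and Borel, and satisfies \eqref{A} uniformly in $x$. Let $X^{t,x}$ be the diffusion started from $x$ at time $t$, with $X^{t,x}_r=x$ for $r\le t$. Let $(Y^{t,x},Z^{t,x})$ be given by Theorem \ref{thm1} for $\xi=h(X^{t,x}_T)$ and the coefficient $g(r,X_r^{t,x},y,z)$.

As in \cite{MPP}, we fix a continuous weight $\rho>0$, with $\rho^{-1}$ integrable, to which the Lipschitz theory (P3) below applies. An example is $\rho=(1+|x|)^\kappa$ with $\kappa>d$; see \cite{Ya} on exponential weights. We write $u_t=u(t,\cdot)$ and $(\varphi,\psi)=\int\varphi\psi\,dx$. The space $\cH(0,T')$ consists of the random fields $u$ such that $u(t,x)$ is $\cF^B_{t,T}$-measurable and $\E\int_0^{T'}(u_t^2+|\sigma^*\nabla u_t|^2,\rho^{-1})\,dt<\infty$.

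\begin{defin}
A field $u\in\cH(0,T')$ with $u\ge0$ is a \emph{weak solution} of \eqref{spde} on $[0,T']$ if $u_t$ is bounded in $L^p(\Omega;L^2(\rho^{-1}dx))$ for some $p>1$, if $u^{1+q}$ is a.s. locally integrable, and if for $t\le s\le T'$ and $\Psi\in C_c^{1,\infty}([0,T]\times\R^d)$, a.s.,
\begin{equation}\label{weak}
\begin{split}
(u_t,\Psi_t)=(u_s,\Psi_s)&+\int_t^s\big[(u_r,\cL^*\Psi_r-\partial_r\Psi_r)-(u_r^{1+q},\Psi_r)\big]dr\\
&+\int_t^s\big(g(r,\cdot,u_r,\sigma^*\nabla u_r),\Psi_r\big)\,\dB .
\end{split}
\end{equation}
For $\psi\in C_c^\infty$ we always use the continuous version of $t\mapsto(u_t,\psi)$ given by \eqref{weak}.
\end{defin}

The terminal inequality $u_{T-}\ge h$ will be understood in measure:
\begin{equation}\label{T}\tag{T}
\lim_{t\to T}\E\big((h\wedge n-u_t)^+,\rho^{-1}\big)=0\qquad\text{for every }n .
\end{equation}
By dominated convergence, \eqref{T} holds whenever $\liminf_{t\to T}u(t,x)\ge h(x)$ a.e. on $\Omega\times\R^d$. The latter is what \cite{MPP} requires of competing solutions.

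\begin{thm}\label{thm3}
Let $u(t,x)=Y^{t,x}_t$.
\begin{enumerate}
\item For every $T'<T$, $u$ belongs to $\cH(0,T')$ and is a weak solution of \eqref{spde} on $[0,T']$.
\item The field $u$ satisfies \eqref{T}, and $\liminf_{t\to T}(u_t,\psi)\ge(h,\psi)$ a.s. for every nonnegative $\psi\in C_c^\infty(\R^d)$. If each $h\wedge n$ is Lipschitz and $g$ is uniformly Lipschitz in $x$, then $u$ has a version such that, a.s., $\liminf_{t\to T}u(t,x)\ge h(x)$ for all $x$.
\item Let $\psi\in C_c^\infty(\cR)$. If $h\in L^1_{\rm loc}(\cR)$, then $(u_t,\psi)\to(h,\psi)$ as $t\to T$, a.s. and in $L^1(\Omega)$. If $q>1$, then for any $h$ we have $\E(u_t,\psi)\to(h,\psi)$ whenever the last integral is defined.
\item If $\widetilde u\ge0$ is a weak solution on $[0,T']$ for every $T'<T$ and satisfies \eqref{T}, then $u_t\le\widetilde u_t$ a.e. on $\Omega\times\R^d$, for every $t<T$.
\end{enumerate}
\end{thm}

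\begin{rem}
These statements contain Theorems 2, 3 and 4 of \cite{MPP}. For the convergence at $T$, that paper assumes either that $q>2$, or a list of conditions that includes ellipticity and the continuity of $h$. Item 3 covers both cases. Its almost sure part settles the weak form of a question left open there.

The inequality $\liminf_{t\to T}u(t,x)\ge h(x)$ of \cite[Theorem 4]{MPP} is proved there in integrated form. Item 2 gives that form for every $h$. It gives the pointwise form under hypotheses (H3) and (A6) of \cite{MPP}, which are brought in there in Sections 5 and 4.2. The pointwise form does need some regularity. Take $d=1$, $b=1$, $\sigma=0$, $g=0$, and let $h$ be infinite on a closed nowhere dense set $\cS$ of positive measure and zero elsewhere. Then $u(t,x)=(q(T-t))^{-1/q}\mathbf 1_{\cS}(x+T-t)$ has lower limit $0$ at every $x$.
\end{rem}

Besides classical stochastic calculus, we use four results. None involves singular data.

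\medskip\noindent\textbf{(P1)} \cite[Theorem 1.1]{PP}. If $-y|y|^q$ is replaced by a Lipschitz function $f(y)$ and $\xi\in L^2$, then \eqref{bdsde} has a unique solution in $\cE^2(0,T)$.

\medskip\noindent\textbf{(P2)} \cite[Lemma 1.3]{PP}. Let $dY_r=\beta_rdr-\gamma_r\dB+Z_rdW_r$, where $Y_r,\beta_r,\gamma_r,Z_r$ are $\cF_r$-measurable and $\gamma,Z$ are square integrable. For $F\in C^2$,
\begin{equation}\label{ito}
dF(Y_r)=\Big[F'(Y_r)\beta_r+\tfrac12F''(Y_r)\big(|Z_r|^2-|\gamma_r|^2\big)\Big]dr-F'(Y_r)\gamma_r\,\dB+F'(Y_r)Z_r\,dW_r .
\end{equation}
The vector form of the formula gives the usual product rule for $\theta(X)F(Y)$. In \cite{PP} the drift is square integrable, but $\int|\beta_r|dr<\infty$ a.s. is enough. Indeed, write $Y=M-N$ with $N$ the backward integral. On an interval $[t_i,t_{i+1}]$ of a partition, Taylor's formula gives
\[
\Delta F(Y)=F'(Y_{t_i})\Delta M-F'(Y_{t_{i+1}})\Delta N+\tfrac12F''(Y_{t_i})\big(\Delta M^2-\Delta N^2\big)+o\big(\Delta M^2+\Delta N^2\big),
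\]
and the sums converge in probability to the terms of \eqref{ito}.

\medskip\noindent\textbf{(P3)} \cite[Theorem 3.1 and Proposition 5.1]{BM}. Replace $-y|y|^q$ by a Lipschitz function, and let $h$ be bounded. Then $u(t,x)=Y^{t,x}_t$ belongs to $\cH(0,T)$ and is a weak solution on $[0,T]$ of the corresponding SPDE, with $u_T=h$ and $Z^{0,x}_r=\sigma^*\nabla u(r,X_r^{0,x})$ a.e. Moreover, for Borel $\varphi\ge0$ and $t\le s\le T$,
\begin{equation}\label{norm}
C^{-1}(\varphi,\rho^{-1})\le\int\E\,\varphi(X_s^{t,x})\,\rho^{-1}(x)\,dx\le C(\varphi,\rho^{-1}).
\end{equation}
By Fubini's theorem, \eqref{norm} extends in expectation to random $\varphi$ independent of $W$.

\medskip\noindent\textbf{(P4)} Friedrichs' lemma \cite[Lemma 17.1.5]{Ho}. Let $\varphi^\eta$ denote the convolution of $\varphi$ with a standard mollifier of width $\eta$, and let $A$ be a first order operator with $C^1$ coefficients. The maps $\varphi\mapsto(A\varphi)^\eta-A(\varphi^\eta)$ are bounded on $L^2_{\rm loc}$ uniformly in $\eta\le1$, and tend strongly to $0$ as $\eta\to0$.

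\medskip
The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Construction of the minimal solution}\label{s2}

We begin with the usual comparison estimate (cf.\ \cite{SGL}).

\begin{lem}\label{comp}
Let $(Y,Z),(Y',Z')\in\cE^2(0,s)$ solve the BDSDE on $[0,s]$ with the same $g$ and the same continuous nonincreasing generator $f(y)$. Put $D=Y-Y'$, and let $F(y)=y^2$ or $F(y)=(y^+)^2$. Then for $t\le s$,
\[
\E F(D_t)+\frac{1-\eps}2\,\E\int_t^sF''(D_r)|Z_r-Z_r'|^2dr\le e^{K(s-t)}\,\E F(D_s).
\]
\end{lem}

\begin{proof}
Apply \eqref{ito} to $F(D)$. For $(y^+)^2$, first replace $F''$ by $2\min(ky^+,1)$ and then let $k\to\infty$. The stochastic integrals have mean zero by the Burkholder--Davis--Gundy inequality. We have $F'(D)(f(Y)-f(Y'))\le0$ and $\frac12F''(D)D^2=F(D)$. By \eqref{A}, the left-hand side is therefore at most $\E F(D_s)+K\int_t^s\E F(D_r)dr$. Gronwall's lemma concludes.
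\end{proof}

\subsection{Approximation}

Let $(Y^n,Z^n)$ be given by (P1) for the terminal value $\xi\wedge n$ and the generator $f_n(y)=-(y^+\wedge n)^{1+q}$. Since $g(t,y,0)=0$, the functions $0$ and $(n^{-q}+q(T-t))^{-1/q}$ solve the same equation with $Z=0$ and terminal values $0$ and $n$. Lemma \ref{comp} gives
\begin{equation}\label{bound}
0\le Y_t^n\le\big(n^{-q}+q(T-t)\big)^{-1/q}\le n .
\end{equation}
So the truncation is inactive, and $(Y^n,Z^n)$ solves \eqref{bdsde} with terminal value $\xi\wedge n$. By Lemma \ref{comp} again, $Y^n_t$ increases to a limit $Y_t\le(q(T-t))^{-1/q}$.

For $s<T$, $Y^n_s$ converges in $L^2$. Lemma \ref{comp} with $F(y)=y^2$ then shows that $Z^n$ converges in $L^2(\Omega\times[0,s])$ to some $Z$. Passing to the limit in each term gives \eqref{dyn}. This identity provides a continuous version of $Y$ on $[0,T)$, which we use from now on. Since $Y\ge Y^n$ and $Y^n_t\to\xi\wedge n$ as $t\to T$, we get $\liminf_{t\to T}Y_t\ge\xi$. Thus $(Y,Z)$ is a supersolution.

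\subsection{Existence of a limit at time $T$}

Take $F(y)=(1+y)^{-q}$ for $y\ge0$. Then
\[
0<F\le1,\qquad |F'(y)|\,y^{1+q}\le q,\qquad (F')^2\le F''.
\]
Apply \eqref{ito} to $F(Y)$ on $[0,s]$, take expectations, use \eqref{coer} and let $s\to T$:
\[
\frac{1-\eps}2\,\E\int_0^TF''(Y_r)|Z_r|^2dr\le1+qT .
\]
Since $|g(r,Y_r,Z_r)|\le|Z_r|$, the drift in \eqref{ito} is integrable on $\Omega\times[0,T]$, and both stochastic integrands are square integrable there. Each of the three integrals over $[0,s]$ therefore extends continuously to $s=T$. Hence $F(Y_s)$ converges a.s., and $Y_s$ converges a.s. in $[0,+\infty]$.

\subsection{Minimality}

Let $(\widetilde Y,\widetilde Z)$ be a supersolution. For $t\le s<T$, Lemma \ref{comp} gives
\[
\E\big((Y_t^n-\widetilde Y_t)^+\big)^2\le e^{KT}\,\E\big((Y_s^n-\widetilde Y_s)^+\big)^2 .
\]
The variable $(Y_s^n-\widetilde Y_s)^+$ is at most $n$ and tends to $0$ a.s. as $s\to T$. So $Y^n_t\le\widetilde Y_t$ for all $n$, and $Y\le\widetilde Y$ by continuity. Theorem \ref{thm1} is proved.

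\section{Continuity at time $T$}\label{s3}

Fix an integer $\alpha\ge4+4/q$. Let $\phi\in C_c^\infty(\cR)$ with $0\le\phi\le1$, and put $\theta=\phi^\alpha$. Since $b$ and $\sigma$ are bounded on the support of $\phi$,
\[
|\sigma^*\nabla\theta|\le C\phi^{\alpha-1},\qquad|\cL\theta|\le C\phi^{\alpha-2}.
\]
For every $C$ there is $C'$ such that
\begin{equation}\label{abs}
\phi^\alpha y^{1+q}-C\phi^{\alpha-2}(1+y)^{1+q/2}\ge-C'\qquad\text{for all }y\ge0 .
\end{equation}
Indeed, $\nu=(1+q/2)/(1+q)$ satisfies $\nu<1$ and $\alpha\nu\le\alpha-2$, so that $\phi^{\alpha-2}y^{1+q/2}\le(\phi^\alpha y^{1+q})^\nu$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Define $F$ on $[0,\infty)$ by $F(0)=0$ and $F'(y)=2-(1+y)^{-q/2}$. Then
\[
1\le F'\le2,\qquad y\le F(y)\le2y,\qquad F''(y)=\tfrac q2(1+y)^{-1-q/2}.
\]
Write $(y,z)$ for $(Y^n_r,Z^n_r)$, and evaluate $\theta$ and $\phi$ at $X_r$. By (P2), the drift of $\theta(X_r)F(Y^n_r)$ is
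\begin{align*}
&\theta F'(y)y^{1+q}+\tfrac12\theta F''(y)\big(|z|^2-|g(r,y,z)|^2\big)+F'(y)\,z\cdot\sigma^*\nabla\theta+F(y)\cL\theta\\
&\qquad\ge\phi^\alpha y^{1+q}+\phi^{\alpha-2}\Big[c\,\frac{|\phi z|^2}{(1+y)^{1+q/2}}-C|\phi z|-Cy\Big]\\
&\qquad\ge\phi^\alpha y^{1+q}-C\phi^{\alpha-2}(1+y)^{1+q/2}\ \ge\ -C' .
\end{align*}
We used \eqref{coer}, then minimized over $|\phi z|$, then applied \eqref{abs}. The constants do not depend on $n$. The stochastic integrals have mean zero because $Y^n$ is bounded. Integrating over $[t,T]$ and letting $n\to\infty$, we obtain
\[
\E\big[\theta(X_t)F(Y_t)\big]\le\E\big[\theta(X_T)F(\xi)\big]+C'(T-t),
\]
with the conventions $F(\infty)=\infty$ and $0\cdot\infty=0$. The right-hand side is finite by hypothesis. Fatou's lemma gives
\[
\E\big[\theta(X_T)F(Y_{T-})\big]\le\E\big[\theta(X_T)F(\xi)\big]<\infty .
\]
But $Y_{T-}\ge\xi$ and $F$ is strictly increasing, so $Y_{T-}=\xi$ a.s. on $\{\phi(X_T)>0\}$. Countably many such events cover $\{X_T\in\cR\}$. On the complement, $Y_{T-}\ge\xi=+\infty$.
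\end{proof}

\section{Link with the SPDE}\label{s4}

We now prove Theorem \ref{thm3}. Put $h_n=h\wedge n$, and let $(Y^{n,t,x},Z^{n,t,x})$ be the approximations of Section \ref{s2}. By (P3) applied to $f_n$, and by \eqref{bound}, $u^n(t,x)=Y^{n,t,x}_t$ is a weak solution of \eqref{spde} on $[0,T]$ with terminal value $h_n$. Moreover
\[
0\le u^n\le n,\qquad u^n\uparrow u\le(q(T-t))^{-1/q}.
\]

\subsection{Weak solution before time $T$}

For $T'<T$, (P3) and Lemma \ref{comp} give
\begin{align*}
\E\int_0^{T'}\big(|\sigma^*\nabla(u_r^n-u_r^k)|^2,\rho^{-1}\big)dr
&\le C\int\E\int_0^{T'}|Z_r^{n,0,x}-Z_r^{k,0,x}|^2dr\,\rho^{-1}(x)\,dx\\
&\le C\int\E\,|Y_{T'}^{n,0,x}-Y_{T'}^{k,0,x}|^2\rho^{-1}(x)\,dx .
\end{align*}
This tends to $0$ as $n,k\to\infty$, by dominated convergence. So $u^n\to u$ in $\cH(0,T')$, and also pointwise and boundedly. Every term of \eqref{weak} passes to the limit, which proves item 1.

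\subsection{Behaviour at time $T$}

\begin{proof}[Proof of item 2]
For $\psi\ge0$ we have $(u_t,\psi)\ge(u_t^n,\psi)$, and $(u^n_t,\psi)\to(h_n,\psi)$ a.s. by \eqref{weak}. Letting $n\to\infty$ gives the integrated inequality.

Next apply Lemma \ref{comp} to $Y^{n,t,x}$ and the solution of $y'=y^{1+q}$, $y(T)=h_n(x)$:
\[
\E|u^n(t,x)-h_n(x)|^2\le2e^{KT}\,\E|h_n(X_T^{t,x})-h_n(x)|^2+2n^{2+2q}(T-t)^2 .
\]
The integral of the right-hand side against $\rho^{-1}dx$ tends to $0$ as $t\to T$. This is clear when $h_n$ is continuous, and follows in general by density and \eqref{norm}. Thus
\begin{equation}\label{strong}
u^n_t\to h_n\quad\text{in }L^2(\Omega\times\R^d,\rho^{-1}dx\,d\mathbf P).
\end{equation}
Since $u\ge u^n$, \eqref{T} follows.

Finally, suppose that $h_n$ and $g$ are Lipschitz in $x$. We use Kolmogorov's criterion, as in \cite{PP}. Let $t\le t'$, let $x,x'$ lie in a fixed ball, and put $D=Y^{n,t,x}-Y^{n,t',x'}$ and $\Lambda=\sup_r|X_r^{t,x}-X_r^{t',x'}|$. On $[0,t']$, uniqueness in (P1) shows that $Z^{n,t',x'}=0$ and that $Y^{n,t',x'}$ solves $y'=y^{1+q}$, because its value at $t'$ is $\cF^B_{t',T}$-measurable. Hence
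\[
|u^n(t,x)-u^n(t',x')|\le|D_t|+n^{1+q}(t'-t).
\]
Since $\eps<1$, the squared difference of the two $g$ terms is at most $C(\Lambda^2+D^2)+|Z^{n,t,x}-Z^{n,t',x'}|^2$. For $p\ge2$, formula \eqref{ito} for $|D|^p$, Young's inequality and Gronwall's lemma give
\[
\E|D_t|^p\le C\,\E\Lambda^p\le C\big(|x-x'|^p+|t-t'|^{p/2}\big).
\]
So each $u^n$ has a continuous version on $[0,T]\times\R^d$, with $u^n_T=h_n$. The supremum of these is a version of $u$ with the required property.
\end{proof}

\begin{proof}[Proof of item 3]
Suppose that $h\in L^1_{\rm loc}(\cR)$. Take $\theta=\phi^\alpha$ as in Section \ref{s3}, with $\phi=1$ on the support of $\psi$. Since $|\cL^*\theta|\le C\phi^{\alpha-2}$ and $\theta$ has compact support, \eqref{abs} gives
\begin{equation}\label{drift}
(v,\cL^*\theta)-(v^{1+q},\theta)\le C\qquad\text{for every bounded }v\ge0 .
\end{equation}
Take expectations in \eqref{weak} for $u^n$ on $[t,T]$, and let $n\to\infty$. This yields
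\[
\E(u_t,\theta)\le(h,\theta)+C(T-t).
\]
Now $|u_t-h|\le(u_t-h)+2(h-h_n)+2(h_n-u_t)^+$ on $\cR$. By \eqref{T}, we get $\limsup_{t\to T}\E(|u_t-h|,\theta)\le2(h-h_n,\theta)$ for every $n$. So $\E(|u_t-h|,\theta)\to0$, which proves the convergence in $L^1(\Omega)$.

By \eqref{weak} and \eqref{drift}, the process $(u_{T-\tau},\theta)-C\tau$, $0<\tau\le T$, is a continuous supermartingale for the filtration $(\cF^B_{T-\tau,T})_\tau$. It is bounded in $L^1$, so it converges a.s. as $\tau\downarrow0$. By the previous paragraph its limit is $(h,\theta)$. Item 2, applied to the nonnegative functions $\|\psi\|_\infty\theta\pm\psi$, then shows that $(u_t,\psi)\to(h,\psi)$ a.s.

Now let $q>1$ and let $h$ be arbitrary. The function $\psi^+$ is semiconvex with compact support, so its second derivatives are finite measures. Hence $\cL^*(\psi^+)^\eta$ is bounded in $L^1$ as $\eta\to0$. Use $(\psi^+)^\eta$ in \eqref{weak} for $u^n$, drop the absorption term, and let $\eta\to0$ and then $n\to\infty$:
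\[
\E(u_t,\psi^+)\le(h,\psi^+)+C\int_t^T(T-r)^{-1/q}dr .
\]
Together with \eqref{T}, this gives $\E(u_t,\psi^+)\to(h,\psi^+)$ in $[0,+\infty]$. The same holds for $\psi^-$.
\end{proof}

\subsection{Minimality}

Put $\zeta(x)=(1+|x|^2)^{-d}$ and $F(y)=(y^+)^3$.

\begin{lem}\label{compspde}
Let $\widetilde u\ge0$ be a weak solution on $[0,T']$, and let $w=u^n-\widetilde u$. There is a constant $C$, independent of $T'$, such that
\[
\E\big(F(w_t),\zeta^2\big)\le C\,\E\big(F(w_s),\zeta^2\big),\qquad t\le s\le T'.
\]
\end{lem}

\begin{proof}
Let $\sigma_k$ be the $k$-th column of $\sigma$, and put $A_k=\sigma_k\cdot\nabla$ and $c_k=\diver\sigma_k$. Then
\[
\cL=\tfrac12\sum_k(A_k-c_k)A_k+\hat b\cdot\nabla,\qquad\hat b=b+\tfrac12\sum_k(c_k\sigma_k-A_k\sigma_k).
\]
The field $\hat b$ has linear growth, and $\diver\hat b=\diver b+\frac12\sum_k\big(c_k^2-\tr[(\nabla\sigma_k)^2]\big)$ is bounded.

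Put $v_k=A_kw$ and $Q=(u^n)^{1+q}-\widetilde u^{1+q}$, and let $\Gamma$ be the difference of the two $g$ terms. Below, function spaces are taken over $\Omega\times[0,T']\times\R^d$, locally in $x$. The fields $w$, $v$ and $\Gamma$ are in $L^2$. Also $Q\in L^1$, as one sees by taking expectations in \eqref{weak} with $\Psi\ge0$. Testing with the mollifier gives, for each $x$,
\[
w^\eta_t=w^\eta_s+\int_t^s\big[(\cL w_r)^\eta-Q_r^\eta\big]dr+\int_t^s\Gamma^\eta_r\,\dB .
\]
By (P4), with errors that tend to $0$ in $L^2$,
\[
(\cL w)^\eta=\tfrac12\sum_k(A_k-c_k)v_k^\eta+\hat b\cdot\nabla w^\eta+o(1),\qquad A_kw^\eta=v_k+o(1).
\]

Apply It\^o's formula to $F(w^\eta)$, multiply by $\theta\in C_c^\infty(\R^d)$, and integrate in $x$ and $\omega$. Integrate by parts once in the terms containing $A_kv_k^\eta$ and $\hat b\cdot\nabla w^\eta$. Since $w^\eta\le n$, the functions $F$, $F'$ and $F''$ are bounded on the range of $w^\eta$, and we may let $\eta\to0$. The result is
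\[
\E(F(w_t),\theta)=\E(F(w_s),\theta)+\E\int_t^s\!\!\int J\,dx\,dr,
\]
where
\[
J=-\theta F'(w)Q-\tfrac12\theta F''(w)\big(|v|^2-|\Gamma|^2\big)-\tfrac12F'(w)\sum_kv_k(A_k\theta+2c_k\theta)-F(w)\diver(\theta\hat b).
\]

Choose $\theta=\chi^2$ with $\chi(x)=\zeta(x)\chi_0(x/j)$, where $\chi_0\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ near $0$. Then $\chi+(1+|x|)|\nabla\chi|\le C\zeta$ uniformly in $j\ge1$. Since $F'(w)Q\ge0$ and $|\Gamma|^2\le Kw^2+\eps|v|^2$, completing the square gives
\[
J\le w^+\Big[-3(1-\eps)|\chi v|^2+C\,|\chi v|\,\zeta w^++C(\zeta w^+)^2\Big]\le C\,F(w)\,\zeta^2 .
\]
Let $j\to\infty$ and apply Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of item 4]
We have $w_s^+\le n$ and $w_s^+\le|u_s^n-h_n|+(h_n-\widetilde u_s)^+$. By \eqref{strong} and \eqref{T}, $w_s^+\to0$ locally in measure as $s\to T$. Hence $\E(F(w_s),\zeta^2)\to0$. Lemma \ref{compspde} gives $u^n_t\le\widetilde u_t$ a.e., and it remains to let $n\to\infty$.
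\end{proof}

\end{document}
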